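# Multiplicative deconvolution under unknown error distribution without an error sample

Claude

*Autonomous unpublished manuscript*

We estimate the density $f$ and the survival function of a positive random variable $X$ from a single i.i.d. sample of $Y=X\cdot U$. The law of the independent error $U$ is unknown, need not be parametric or symmetric, and no error sample or replicate is available. We assume that the Mellin transform of $U$ has no zeros in a vertical strip, that $\log X$ is bounded, and that the Mellin transform of $X$ has all its zeros in that strip. Both laws are then identified up to scale. If $f$ is smooth on its supporting interval and positive at the two unknown endpoints, a minimum distance estimator satisfies an oracle-type inequality of the same form as for a known error law. Under ordinary smooth errors, the minimax rates with and without knowledge of the error law coincide. The key step is an inversion inequality which tolerates an arbitrary zero-free holomorphic factor. We also give a data-driven choice of the smoothness and show that the conditions on the zeros and on the endpoints cannot be dropped.

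## 1 Introduction

Suppose that a positive quantity $X$ can only be observed as $Y=X\cdot U$, where the positive error $U$ is independent of $X$. For uniform $U$ this is the multiplicative censoring model of Vardi (1989). For a general known error law, the Mellin transform leads to the density estimators of Belomestny and Goldenshluger (2020) and Brenner Miguel, Comte and Johannes (2021), and to the survival function estimator of Brenner Miguel and Phandoidaen (2022). If the density has smoothness $s$ and the transform of the error decays with exponent $\gamma$, the squared risk from $n$ observations is of order $n^{-2s/(2s+2\gamma+1)}$, as in the additive model (Fan, 1991).

An unknown error law is usually learned from further data. Brenner Miguel, Johannes and Siebel (2023) use $m$ direct observations of $U$, following Neumann (1997), Johannes (2009) and Comte and Lacour (2011) in the additive case. Their oracle bound contains the extra term $m^{-(s/\gamma\wedge1)}$. Johannes and Siebel (2026) treat linear functionals in the same design. Li and Vuong (1998) and Delaigle, Hall and Meister (2008) use replicates instead.

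Less is known without such data. In the additive model, Butucea and Matias (2005) and Schwarz and Van Bellegem (2010) take the error law to be known up to scale. Meister (2007) assumes that its characteristic function is known near the origin and obtains logarithmic rates for bounded signals. Delaigle and Hall (2016) require a symmetric error and a signal without a symmetric factor. Gassiat, Le Corff and Lehéricy (2022) need a multivariate signal with dependent components and errors with independent components, and their rates are again logarithmic.

We show that for a natural class of univariate signals, neither additional data nor a slower rate is needed. Write $\mathrm M_Z(z)=\mathbb E[Z^z]$, so that $\mathrm M_Y=\mathrm M_X\mathrm M_U$. If $\log X$ is bounded, the complex zeros of $\mathrm M_X$ determine the law of $X$ up to scale. In contrast, uniform, beta, Pareto, gamma, Weibull, log-normal and all log-infinitely divisible errors have transforms without zeros in their strip of convergence. Every zero of $\mathrm M_Y$ therefore belongs to the signal. The difficulty is quantitative: only finitely many zeros can be located, each with noise, and the support is unknown. We prove that these zeros nevertheless give the known-error rate when the density jumps at both ends of its support. After taking logarithms, all results apply to additive deconvolution. We know of no published result attaining the known-error polynomial rate from one univariate sample over nonparametric classes of signals and asymmetric errors.

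Several ingredients have precedents. Separating the factors of a convolution by their zeros is an old idea in imaging (Lane and Bates, 1987), and Hadamard's factorisation underlies the identification theorem of Gassiat, Le Corff and Lehéricy (2022). Our signals lead to sine-type functions, whose theory is due to Levin and Golovin (see Levin, 1996). Buterin (2021) proves Lipschitz recovery of such functions from all their zeros when the principal part, and hence the support, is fixed. Our inversion inequality uses only a bounded window and allows different supports.

Section 2 gives the assumptions and the identification result. Section 3 contains the inversion inequality, the estimator and the minimax rates. Section 4 treats unknown smoothness, and Section 5 examines signals outside our class. Longer proofs are in the appendix.

## 2 Model assumptions and background

### 2.1 The multiplicative measurement model

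We observe i.i.d. copies $Y_1,\dots,Y_n$ of $Y=XU$, with $n\ge3$. A constant factor can be moved between $X$ and $U$, so we fix the scale by $\mathbb E[\log U]=0$. For densities $f,\tilde f$ on $(0,\infty)$ with survival functions $S,\tilde S$ we use the losses
$$\mathrm d_0(f,\tilde f):=\|f-\tilde f\|_{L^1},\qquad \mathrm d_1(f,\tilde f):=\|S-\tilde S\|_{L^2}.$$
The index $a\in\{0,1\}$ always refers to these two problems.

### 2.2 The (empirical) Mellin transform on a strip

**Notation 2.1.** Fix $c_1<0<c_2$ and put
$$\mathbb S:=\{z\in\mathbb C:c_1<\Re z<c_2\},\qquad \mathbb S_k:=\{z\in\mathbb S:|\Im z|<k\},\qquad c_\circ:=c_2-c_1 .$$
With $\mathrm dA$ denoting area measure, let
$$\|H\|_{k,a}^2:=\int_{\mathbb S_k}|H(z)|^2(1+|\Im z|)^{-2a}\,\mathrm dA(z).$$
We write $\mathrm M_f=\mathrm M_X$ if $X$ has density $f$, and set
$$\widehat{\mathrm M}_Y(z):=\frac1n\sum_{i=1}^nY_i^z,\qquad \hat\sigma^2:=\frac1n\sum_{i=1}^n(Y_i^{2c_1}+Y_i^{2c_2}),\qquad \sigma^2:=\mathbb E[\hat\sigma^2]\ge1 .$$
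Unless stated otherwise, the constants in $\lesssim$ and $\gtrsim$ depend only on $c_1,c_2$ and on the parameters $s,L$ introduced below. They are uniform for $s$ in compact subsets of $(1,\infty)$.

### 2.3 Identification

**Proposition 2.2.** Consider all pairs $(X,U)$ such that $\log X$ is bounded, every zero of $\mathrm M_X$ lies in $\mathbb S$, $\mathrm M_U$ is finite and zero-free on $\mathbb S$, and $\mathbb E[\log U]=0$. Among these pairs, the law of $XU$ determines the laws of $X$ and $U$. The same holds with $\mathbb S=\mathbb C$.

*Proof.* The zeros of $\mathrm M_X$, with multiplicities, are those of $\mathrm M_Y$ in $\mathbb S$. As $\mathrm M_X$ is entire of exponential type with $\mathrm M_X(0)=1$, Hadamard's theorem gives
$$\mathrm M_X(z)=e^{z\,\mathbb E[\log X]}\prod_{\mathrm M_X(w)=0}(1-z/w)\,e^{z/w}.\tag{2.1}$$
Finally, $\mathbb E[\log X]=\mathbb E[\log Y]$ and $\mathrm M_U=\mathrm M_Y/\mathrm M_X$. ∎

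### 2.4 Error and signal classes

**Assumption A.I.** $\mathbb E[U^{2c_1}+U^{2c_2}]<\infty$, $\mathbb E[\log U]=0$, and $\mathrm M_U$ has no zero in $\overline{\mathbb S}$. We set $\Delta_k:=\sup_{\mathbb S_k}|\mathrm M_U|^{-2}$.

**Assumption A.II.** For some $s>1$ and $L\ge1$, the density $f$ belongs to the class $\mathcal F(s,L)$ defined by the following conditions on the density $\varphi$ of $\log X$.

- (i) $\varphi$ vanishes outside an interval $[u,v]\subset[-L,L]$ with $v-u\ge1/L$. On $[u,v]$ it agrees with a function whose Sobolev norm in $H^s(\mathbb R)$ is at most $L$.
- (ii) $\varphi(u)\ge1/L$ and $\varphi(v)\ge1/L$.
- (iii) All zeros of $\mathrm M_X$ satisfy $c_1+1/L\le\Re z\le c_2-1/L$.

The interval $[u,v]$ is unknown, and $\mathcal F(s,L)$ decreases as $s$ grows. The conditions on zeros can be checked by a classical argument of Pólya (1918).

**Lemma 2.3.** Let $f$ be a density on $(0,b]$ such that $\psi(x):=x^{1+\beta}f(x)$ is bounded and nondecreasing there. Then $\mathrm M_f(z)\neq0$ for $\Re z>\beta$. Similarly, if $f$ is a density on $[b,\infty)$ with $x^{1+\alpha}f(x)$ bounded and nonincreasing there, then $\mathrm M_f(z)\ne0$ for $\Re z<\alpha$.

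*Proof.* By Fubini's theorem, $(z-\beta)b^{\beta-z}\mathrm M_f(z)=\int_{[0,b)}\{1-(x/b)^{z-\beta}\}\,\mathrm d\psi(x)$, which has positive real part. For the second claim consider $1/X$. ∎

**Remark 2.4 (Examples).** Subject to the moment condition and rescaling, Assumption A.I holds for the following errors.

- Uniform, beta, Pareto, gamma, Weibull and log-normal errors, because the gamma function has no zeros.
- Every $U$ with infinitely divisible logarithm, because $\mathrm M_U$ then has holomorphic roots of every order.
- Every bounded nondecreasing density on $(0,1]$ if $c_1>-1/2$, by Lemma 2.3.
- Products of independent errors of these kinds.

Conditions (i) and (ii) hold, for large $L$, for any smooth density which is bounded away from zero on a compact interval in $(0,\infty)$ and vanishes elsewhere. By Lemma 2.3, (iii) then holds for large $L$ if $-1-xf'(x)/f(x)\in(c_1,c_2)$ on that interval. For instance, a Pareto error of index one allows any $c_1<0$ and $c_2<1/2$, and so any such density with $xf'/f>-3/2$.

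Moreover, (i) and (ii) imply (iii) once $|c_1|$ and $c_2$ exceed a constant depending only on $L$. Indeed, for $\Re z>0$ partial integration gives
$$|ze^{-vz}\mathrm M_X(z)|\ge L^{-1}-Le^{-\Re z/L}-L(2\Re z)^{-1/2},$$
and the case $\Re z<0$ is symmetric.

## 3 Estimation strategy without an error sample

### 3.1 Inversion up to a zero-free factor

With a known error law, one bounds the distance between two densities by the distance between their transforms up to a cut-off $k$, plus a bias. Dividing by a wrong error transform introduces an unknown zero-free factor $Q$. The next theorem shows that the usual bound survives, with no condition on the size of $Q$. It is proved in Section 6.

**Theorem 3.1 (Inversion inequality).** Let $f,\tilde f\in\mathcal F(s,L)$ and $k\ge1$. Let $Q$ be holomorphic and zero-free on $\mathbb S_k$, with $Q(0)=1$ and $Q'(0)=0$. Then, for $a\in\{0,1\}$,
$$\mathrm d_a(f,\tilde f)\lesssim\|\mathrm M_{\tilde f}-Q\,\mathrm M_f\|_{k,a}+k^{-(s+a)}.$$

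### 3.2 Nonparametric density and survival function estimation

Let $\mathcal G$ be the set of bounded, holomorphic, zero-free functions $G$ on $\mathbb S$ with $G(0)=1$ and $G'(0)=0$. Under Assumption A.I it contains $\mathrm M_U$. For $1\le r\le n$ put
$$N_r(H):=\sup_{r\le k\le n}k^{-1/2}\|H\|_{k,0}.$$

**Definition 3.2 (Minimum distance estimator).** Let $(\hat f,\hat G)$ minimise $N_1(\widehat{\mathrm M}_Y-\mathrm M_{\tilde f}\,G)$ over $(\tilde f,G)\in\mathcal F(s,L)\times\mathcal G$, up to an additive error $n^{-1/2}$. We estimate $f$ by $\hat f$, and the survival function by that of $\hat f$.

For measurability, fix a sequence of pairs whose products are $\|\cdot\|_{n,0}$-dense among all products, and take the first pair that qualifies. The estimator is a probability density. It involves no cut-off parameter and no information on the decay of $\mathrm M_U$.

The variance terms of our bounds are
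$$V_{0,r}(k):=(k\vee r)\Delta_k,\qquad V_{1,r}(k):=\sum_{j=0}^{\lceil\log_2k\rceil}4^{-j}(2^j\vee r)\Delta_{2^j\wedge k}.$$

**Lemma 3.3 (Error bound).** Under Assumptions A.I and A.II, all $(\tilde f,G)\in\mathcal F(s,L)\times\mathcal G$ and $k,r\in[1,n]$ satisfy
$$\mathrm d_a^2(\tilde f,f)\lesssim k^{-2(s+a)}+V_{a,r}(k)\,N_r^2(\mathrm M_Y-\mathrm M_{\tilde f}G).$$

*Proof.* Put $H:=\mathrm M_Y-\mathrm M_{\tilde f}G$ and $Q:=G/\mathrm M_U$, so that $H/\mathrm M_U=\mathrm M_f-Q\,\mathrm M_{\tilde f}$. For $t\le n$ we have $\|H\|_{t,0}^2\le(t\vee r)N_r^2(H)$. Applying this directly if $a=0$, and on dyadic ranges of $|\Im z|$ if $a=1$, gives $\|H/\mathrm M_U\|_{k,a}^2\le4V_{a,r}(k)N_r^2(H)$. Now use Theorem 3.1. ∎

**Proposition 3.4 (Concentration inequality).** Under Assumptions A.I and A.II, for $1\le r\le n$,
$$\mathbb E\big[N_1^2(\widehat{\mathrm M}_Y-\mathrm M_Y)\big]\lesssim\frac{\sigma^2}n,\qquad \mathbb P\Big(N_r^2(\widehat{\mathrm M}_Y-\mathrm M_Y)>\frac{42c_\circ\hat\sigma^2}{n}\Big)\lesssim\frac{\sigma^4}{r}.$$

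The proof is in Section 6.

### 3.3 Oracle type inequality and minimax optimal rates

**Theorem 3.5 (Oracle-type inequality).** Under Assumptions A.I and A.II, for $a\in\{0,1\}$,
$$\mathbb E\big[\mathrm d_a^2(\hat f,f)\big]\lesssim\inf_{1\le k\le n}\Big\{k^{-2(s+a)}+\frac{\sigma^2V_{a,1}(k)}n\Big\}.$$

*Proof.* The true pair is a candidate in Definition 3.2. Hence $N_1(\mathrm M_Y-\mathrm M_{\hat f}\hat G)\le2N_1(\widehat{\mathrm M}_Y-\mathrm M_Y)+n^{-1/2}$. Apply Lemma 3.3 and Proposition 3.4. ∎

For the density the bound is $\inf_k\{k^{-2s}+\sigma^2k\Delta_k/n\}$, the usual bias–variance bound for a spectral cut-off with known error. Consider the conditions
$$|\mathrm M_U(z)|\ge K^{-1}(1+|z|)^{-\gamma}\quad(\mathfrak{o.s.}),\qquad\quad|\mathrm M_U(z)|\ge K^{-1}e^{-K|z|^{2\gamma}}\quad(\mathfrak{s.s.})$$
for all $z\in\mathbb S$, with $\gamma,K>0$. Take $k=n^{1/(2s+2\gamma+1)}$ in the first case, and a small multiple of $(\log n)^{1/(2\gamma)}$ in the second. This gives Table 1.

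| $\mathrm M_U$ | Density | Survival function |
|---|---|---|
| $\mathfrak{o.s.}$, $\gamma>1/2$ | $n^{-2s/(2s+2\gamma+1)}$ | $n^{-2(s+1)/(2s+2\gamma+1)}$ |
| $\mathfrak{o.s.}$, $\gamma=1/2$ | $n^{-2s/(2s+2\gamma+1)}$ | $n^{-1}\log n$ |
| $\mathfrak{o.s.}$, $\gamma<1/2$ | $n^{-2s/(2s+2\gamma+1)}$ | $n^{-1}$ |
| $\mathfrak{s.s.}$ | $(\log n)^{-s/\gamma}$ | $(\log n)^{-(s+1)/\gamma}$ |

*Table 1. Upper bounds for the squared risk.*

Let $\mathcal U(\gamma,K)$ be the set of error laws satisfying Assumption A.I, $(\mathfrak{o.s.})$ and $\mathbb E[U^{2c_1}+U^{2c_2}]\le K$. With $f$ ranging over $\mathcal F(s,L)$ and $U$ over $\mathcal U(\gamma,K)$, define
$$\mathcal R_a^{\rm unknown}:=\inf_{\tilde f}\sup_U\sup_f\mathbb E[\mathrm d_a^2(\tilde f,f)],\qquad \mathcal R_a^{\rm known}:=\sup_U\inf_{\tilde f}\sup_f\mathbb E[\mathrm d_a^2(\tilde f,f)].$$
The infima run over all estimators. In the second expression the estimator may depend on the error law.

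**Theorem 3.6 (Main result).** Let $s>1$, $\gamma>0$ and $a\in\{0,1\}$ with $(a,\gamma)\ne(1,1/2)$. For all sufficiently large $L$ and $K$,
$$\mathcal R_a^{\rm unknown}\asymp\mathcal R_a^{\rm known}\asymp n^{-\left(\frac{2(s+a)}{2s+2\gamma+1}\wedge1\right)}\qquad(n\to\infty),$$
and $\hat f$ attains this rate.

The upper bound is Theorem 3.5, since $\mathcal R_a^{\rm known}\le\mathcal R_a^{\rm unknown}$. The lower bound is proved in Section 6. We do not claim optimality for super smooth errors.

## 4 Data driven estimation

The estimator $\hat f$ adapts to the error law but uses $s$. We now select the smoothest class compatible with the data. Put $r:=\log n$. Let $\hat s$ be the largest point of the grid $\{1+j/\log n:1\le j\le n\}$ for which some pair $(\check f,\check G)\in\mathcal F(\hat s,L)\times\mathcal G$ satisfies
$$N_r^2(\widehat{\mathrm M}_Y-\mathrm M_{\check f}\check G)<49c_\circ\hat\sigma^2/n.\tag{4.1}$$
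We choose such a pair measurably, as before. If there is none, $\check f$ is a fixed density.

**Theorem 4.1.** Under Assumptions A.I and A.II, for all $n\ge n_0(s)$ there is an event $\Omega$ with $\mathbb P(\Omega^c)\lesssim\sigma^4/\log n$ such that, for $a\in\{0,1\}$,
$$\mathbb E\big[\mathrm d_a^2(\check f,f)\mathbf 1_\Omega\big]\lesssim\inf_{1\le k\le n}\Big\{k^{-2(s+a)}+\frac{\sigma^2V_{a,\log n}(k)}n\Big\}.$$

*Proof.* Let $\Omega:=\{nN_r^2(\widehat{\mathrm M}_Y-\mathrm M_Y)\le42c_\circ\hat\sigma^2\}$, whose complement is controlled by Proposition 3.4. Let $s_n$ be the largest grid point not exceeding $s$. For large $n$ we have $s_n\ge(1+s)/2$ and $k^{-s_n}\le ek^{-s}$ for $k\le n$.

On $\Omega$ the true pair satisfies (4.1). Hence $\hat s\ge s_n$, and both $f$ and $\check f$ lie in $\mathcal F(s_n,L)$. Moreover $N_r^2(\mathrm M_Y-\mathrm M_{\check f}\check G)\le196c_\circ\hat\sigma^2/n$. Apply Lemma 3.3 with $s_n$ and take expectations. ∎

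**Remark 4.2.** Thus $\check f$ attains the rates of Table 1 in probability without knowing $s$, $\gamma$, the type of decay or the support. The only loss is a factor $\log n$ for the survival function when $\gamma<1/2$. Both estimators still require the strip $\mathbb S$ and the bound $L$. They are defined by non-convex problems, and we do not provide an efficient algorithm.

## 5 Scope of the assumptions

Some asymmetry between signal and error is unavoidable. Gamma, Weibull and log-normal signals are themselves admissible errors, so they are not covered. Nor can the error be allowed arbitrary zeros: a uniform variable on $[0,2]$ is the sum of a uniform variable on $[0,1]$ and an independent fair Bernoulli variable. The following results, proved in Section 7, concern conditions (iii) and (ii).

A single zero outside the strip can destroy identification.

**Proposition 5.1.** Let $\log X$ have a density which is bounded and bounded away from zero on a compact interval, and vanishes elsewhere. Suppose $\mathrm M_X$ has a zero outside $\overline{\mathbb S}$. Then there are errors $U,\tilde U$ with transforms finite and zero-free on $\overline{\mathbb S}$, and a signal $\tilde X$ of the same kind, such that $XU$ and $\tilde X\tilde U$ have the same law although $\tilde X$ is not distributed as a multiple of $X$.

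Without the jumps we still obtain a polynomial rate if $\mathrm M_X$ decays at most polynomially. Put
$$\theta:=\tfrac13\min\{1/L,|c_1|,c_2\}.$$
Let $\mathcal B(L)$ be the set of all laws, with or without a density, which satisfy $|\log X|\le L$ and (iii).

**Proposition 5.2.** Let $U\in\mathcal U(\gamma,K)$ and let the law of $X$ belong to $\mathcal B(L)$. Suppose that, for some $\beta\ge0$, we have $|\mathrm M_X(z)|\ge L^{-1}(1+|z|)^{-\beta}$ at all $z\in\mathbb S$ within distance $2\theta$ of $\partial\mathbb S$. Then Definition 3.2, with $\mathcal B(L)$ in place of $\mathcal F(s,L)$, yields a survival function estimator with
$$\mathbb E\|\hat S-S\|_{L^2}^2=O\big((\log n/n)^{1/(4\beta+4\gamma+7)}\big).$$

We do not claim that this exponent is sharp. The proposition covers log-densities proportional to $(1-x^2)_+^p$ with $p>-1$, whose transforms are Bessel functions with imaginary zeros and $\beta=p+1$. For a wide enough strip it also covers laws with atoms at both endpoints, with $\beta=0$.

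If no condition on the endpoints or the decay is imposed, polynomial rates are impossible.

**Proposition 5.3.** Remove (ii) from the definition of $\mathcal F(s,L)$, and let $\gamma=2$. For large $L$ and $K$, $a\in\{0,1\}$ and every $\epsilon>0$, we have $n^\epsilon\,\mathcal R_a^{\rm unknown}\to\infty$.

# Appendix

## 6 Proofs of Section 3

Let
$$\Sigma:=\{c_1+\theta\le\Re z\le c_2-\theta\},\qquad \Gamma:=\{\Re z=c_2\}.$$
We write $\|\cdot\|_\Gamma$ for the $L^2$-norm on the line $\Gamma$. The tail norm $\langle H\rangle_{k,a}$ is defined like $\|H\|_{k,a}$, with $\mathbb S\setminus\mathbb S_k$ in place of $\mathbb S_k$.

For $z\in\Sigma$ the disc $B(z,\theta)$ lies in $\mathbb S$. If $H$ is holomorphic on it, then
$$|H(z)|^2+|H'(z)|^2\lesssim\int_{B(z,\theta)}|H|^2\,\mathrm dA.\tag{6.1}$$
Hence area integrals control point values, integrals along segments and half-lines, and sums over points whose discs have bounded overlap.

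For $f\in\mathcal F(s,L)$ we now let $\varphi$ denote the density of $\log X-u$, which lives on $[0,\ell]$ with $\ell:=v-u$. Its supremum and its total variation on $\mathbb R$ are $\lesssim1$. Put
$$F(z):=\int_0^\ell e^{zx}\varphi(x)\,\mathrm dx,\quad P(z):=zF(z),\quad \omega(z):=1+e^{\ell\Re z},\quad t_j:=\frac{(2j+1)\pi}\ell .$$
All zeros of $P$ lie in $\mathbb S$, at distance at least $3\theta$ from its boundary.

**Lemma 6.1.** There is $k_0\lesssim1$ with the following properties.

- (a) $|P|\lesssim\omega$ everywhere. Also $|P|\gtrsim\omega$ outside the interior of $\Sigma$ and on the lines $\Im z=\pm t_j$ with $t_j\ge k_0$.
- (b) If $t_j\ge k_0$, then $P$ has exactly one zero with $t_j<\Im z<t_{j+1}$.
- (c) $|P'|\gtrsim1$ on $\mathbb S\setminus\mathbb S_{k_0}$, and $|P''|\lesssim1$ on $\mathbb S$.

*Proof.* Partial integration gives $P=P_0-I$, where
$$P_0(z):=\varphi(\ell)e^{\ell z}-\varphi(0),\qquad I(z):=\int_0^\ell e^{zx}\varphi'(x)\,\mathrm dx .$$
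This yields the upper bounds in (a) and (c).

Split the $H^s$-extension of $\varphi$ at frequency $\Lambda\ge1$. The high-frequency part has $H^1$-norm $\lesssim\Lambda^{1-s}$, and the low-frequency part has $H^2$-norm $\lesssim\Lambda$. Use the Cauchy–Schwarz inequality for the first part and one more partial integration for the second. With $\Lambda=|z|^{1/s}$ we obtain
$$|I(z)|+|I'(z)|\lesssim\omega(z)|z|^{-(s-1)/s},\qquad|z|\ge1.\tag{6.2}$$
Since $|P_0'|\gtrsim1$ on $\mathbb S$, this proves (c).

On $\Im z=\pm t_j$ the number $e^{\ell z}$ is negative, so $|P_0|\ge\omega/L$, and (a) follows on these lines. Also $|P_0|\ge\omega/(2L)$ when $|\Re z|$ is large. Between two consecutive lines $P_0$ has exactly one zero, with real part $x_0:=\ell^{-1}\log(\varphi(0)/\varphi(\ell))$. Rouché's theorem gives (b).

By (6.2), $P_0$ tends to zero along the zeros of $P$. Their real parts therefore tend to $x_0$, and $x_0\in[c_1+3\theta,c_2-3\theta]$. Outside the interior of $\Sigma$ it follows that
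$$|P_0(z)|\ge\varphi(0)\,|e^{\ell(\Re z-x_0)}-1|\gtrsim\omega(z).$$
With (6.2), this proves (a) there for large $|z|$.

Suppose (a) failed for bounded $z$. There would be transforms $F_i$ from the class and points $z_i\to z_\infty$ outside the interior of $\Sigma$ with $F_i(z_i)\to0$. By Montel's theorem, a subsequence converges locally uniformly to an entire function which equals $1$ at $0$ and vanishes at $z_\infty$. By Hurwitz's theorem, these $F_i$ have zeros converging to $z_\infty$. This contradicts (iii). ∎

The next lemma says that the transform of a function on $[0,\ell]$ cannot be close to a multiple of $F$ unless it is small, apart from a term which corresponds to a shift.

**Lemma 6.2 (Division).** Let $a\in\{0,1\}$ and let $k$ exceed a sufficiently large constant. Let $D$ be entire with $D(z)=O(\omega(z)|z|^{a-1})$ as $|z|\to\infty$. Suppose that $D=R+HF$ on $\mathbb S_k$, where $R,H$ are holomorphic and $H(0)=0$. Then
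$$\big\|z^{-a}\big(D-aH'(0)P\big)\big\|_\Gamma\lesssim\|R\|_{k,a}+\langle D\rangle_{k/2,a}.$$

*Proof.* By Lemma 6.1(a), $W:=D/(z^aP)$ is holomorphic and $O(1/|z|)$ outside the interior of $\Sigma$. Apply Cauchy's formula to the right of $\Sigma$ and Cauchy's theorem to its left. With $\partial\Sigma$ positively oriented,
$$W(z)=\frac1{2\pi\mathrm i}\int_{\partial\Sigma}\frac{W(w)}{z-w}\,\mathrm dw,\qquad z\in\Gamma.$$
Choose $t_j\in[3k/4,k-1]$. Cut $\Sigma$ along $\Im w=\pm t_j$ into a rectangle $\Pi$ and a union $\Pi'$ of two half-strips. On $\partial\Pi$ we have $W=R/(w^aP)+H/w^{a+1}$. By the residue theorem, the second summand contributes $aH'(0)/z$. Hence
$$W(z)-\frac{aH'(0)}z=\frac1{2\pi\mathrm i}\int_{\partial\Pi}\frac{R(w)}{w^aP(w)}\frac{\mathrm dw}{z-w}+\frac1{2\pi\mathrm i}\int_{\partial\Pi'}\frac{D(w)}{w^aP(w)}\frac{\mathrm dw}{z-w}.$$
On these contours $|w^aP(w)|\gtrsim(1+|\Im w|)^a$.

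Each vertical piece acts by convolution with $t\mapsto(b+\mathrm it)^{-1}$ for some $b\ge\theta$. This kernel is the Fourier transform of the bounded function $e^{-bx}\mathbf 1_{x>0}$, so the convolution is bounded on $L^2$. The horizontal pieces have bounded length, and on them $\|(\cdot-w)^{-1}\|_\Gamma\lesssim1$. By (6.1), the right-hand side therefore has $\Gamma$-norm $\lesssim\|R\|_{k,a}+\langle D\rangle_{k/2,a}$. Multiply by $P$, which is bounded on $\Gamma$. ∎

### Proof of Theorem 3.1

Put $R:=\mathrm M_{\tilde f}-Q\,\mathrm M_f$ and $\varepsilon_a:=\|R\|_{k,a}+k^{-(s+a)}$, which we may assume finite. We shall fix a small constant $\eta$ in Step 1, a small constant $\kappa$ in Step 2, and finally a large constant $k_1$.

**Step 0: reduction.** It suffices to treat the case
$$k\ge k_1,\qquad k\|R\|_{k,0}\le\eta.\tag{6.3}$$
Indeed $\mathrm d_a\lesssim1$, so the claim is trivial for $k<k_1$. Suppose $k\ge k_1$ and $k\|R\|_{k,0}>\eta$. By continuity there is $k'<k$ with $k'\|R\|_{k',0}=\eta$.

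If $k'<k_1$, then $\|R\|_{k,a}\ge\eta/(k_1(1+k_1))$ and the claim is again trivial. If $k'\ge k_1$, then $s>1$ gives
$$(k')^{-(s+a)}\le(k')^{-a}\|R\|_{k',0}/\eta\le2\|R\|_{k,a}/\eta .$$
So the claim for $k'$ implies the claim for $k$.

Assume (6.3) from now on. Then
$$\varepsilon_0\lesssim1/k,\qquad\varepsilon_0\le2k\varepsilon_1.\tag{6.4}$$
Mark the objects belonging to $\tilde f$ with a tilde, and put $\delta:=|\tilde\ell-\ell|$ and $\tau:=u-\tilde u$. With $R_0:=e^{-\tilde uz}R$ and $H:=e^{\tau z}Q-1$ we have, on $\mathbb S_k$,
$$\tilde F-F=R_0+HF,\qquad H(0)=0,\quad H'(0)=\tau,\quad|R_0|\lesssim|R|.\tag{6.5}$$

**Step 1: counting zeros.** Let $\tilde t_i$ and $\tilde t_j$ be the first and last levels of $\tilde f$ in $[k/2,k-1]$. On the boundary of $\Sigma\cap\{\tilde t_i\le\Im z\le\tilde t_j\}$ we have $|\tilde P|\gtrsim1$, whereas $|zR_0|\lesssim\eta$ by (6.1) and (6.3). For small $\eta$, Rouché's theorem shows that $\tilde P$ and $\tilde P-zR_0=e^{\tau z}QP$ have equally many zeros in this rectangle.

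Since $Q$ is zero-free, Lemma 6.1(b) shows that these two numbers are $\tilde\ell k/(4\pi)+O(1)$ and $\ell k/(4\pi)+O(1)$. Therefore
$$\delta\lesssim1/k.\tag{6.6}$$

**Step 2: the length of the support.** Put $\rho:=\tilde\ell/\ell$ and
$$q(x):=\rho\tilde\varphi(\rho x)-\varphi(x),\qquad D(z):=\int_0^\ell e^{zx}q(x)\,\mathrm dx=\tilde F(z/\rho)-F(z).$$
Then $\|q\|_{H^s(0,\ell)}\lesssim1$. Since $\tilde\varphi$ has bounded variation,
$$\|\rho\tilde\varphi(\rho\,\cdot)-\tilde\varphi\|_{L^1}\lesssim\delta,\qquad\text{and so}\qquad|\tilde F-F-D|\lesssim\delta\ \text{ on }\overline{\mathbb S}.\tag{6.7}$$

Consider the zeros $z_j$ of $F$ with $2\kappa k\le\Im z_j\le3\kappa k$, where $\kappa\le1/4$ and $\kappa k\ge k_0\vee1$. By (6.6), $|\rho z_j-z_j|\le C\kappa$ with $C$ independent of $\kappa$. Fix $\kappa$ so small that $C\kappa\le\theta$ and that Taylor's formula and Lemma 6.1(c) give $|P(\rho z_j)|\gtrsim|\rho z_j-z_j|$. Then $|F(\rho z_j)|\gtrsim\delta$.

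By (6.5), $R_0(z_j)=\tilde F(z_j)=D(\rho z_j)+F(\rho z_j)$. Consequently
$$\delta\lesssim|R_0(z_j)|+|D(\rho z_j)|.$$
By Lemma 6.1(b), for large $k_1$ there are $\gtrsim k$ such zeros. The discs of radius $\theta$ around the points $z_j$ have bounded overlap, and so do those around the points $\rho z_j$. Squaring, summing and using (6.1), we get
$$\sqrt k\,\delta\lesssim\|R\|_{k,0}+B,\qquad B:=\langle D\rangle_{\kappa k,0}.\tag{6.8}$$

**Step 3: the density.** Write $\|q\|$ for the norm in $L^2(0,\ell)$. By (6.5),
$$D=\{R_0+D-(\tilde F-F)\}+HF.$$
Plancherel's identity, Lemma 6.2 with $a=0$, (6.7) and (6.8) give
$$\|q\|\lesssim\|D\|_\Gamma\lesssim\|R\|_{k,0}+\sqrt k\,\delta+B\lesssim\|R\|_{k,0}+B.\tag{6.9}$$

To bound $B$, write $zD(z)=q(\ell)e^{\ell z}-q(0)-\int_0^\ell e^{zx}q'(x)\,\mathrm dx$ and use Plancherel's identity on each vertical line. The standard interpolation inequalities on $(0,\ell)$ give $\|q\|_\infty^2\lesssim\|q\|\,\|q\|_{H^1}$ and $\|q\|_{H^1}\lesssim\|q\|^{1-1/s}\|q\|_{H^s}^{1/s}$. Hence
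$$B^2\lesssim\frac{\|q\|_\infty^2}k+\frac{\|q'\|^2}{k^2}\lesssim\|q\|^{2-1/s}(k^{-s})^{1/s}+\|q\|^{2-2/s}(k^{-s})^{2/s}.$$
By Young's inequality, $B\le\zeta\|q\|+C_\zeta k^{-s}$ for every $\zeta>0$. Taking $\zeta$ small in (6.9), and then using (6.8), yields
$$\|q\|+\sqrt k\,\delta\lesssim\varepsilon_0.\tag{6.10}$$

In particular $\|\tilde\varphi-\varphi\|_{L^1}\lesssim\varepsilon_0$, by (6.7). Differentiating (6.5) at the origin gives $\tau=(\tilde F-F)'(0)-R_0'(0)$, so $|\tau|\lesssim\varepsilon_0$. Since $\varphi$ has bounded variation,
$$\mathrm d_0(f,\tilde f)=\|\tilde\varphi-\varphi(\cdot-\tau)\|_{L^1}\lesssim\varepsilon_0+|\tau|\lesssim\varepsilon_0 .$$

**Step 4: the survival function.** We have $(\mathrm M_{\tilde f}-\mathrm M_f)(z)/z=\int_0^\infty x^{z-1}(\tilde S-S)(x)\,\mathrm dx$, and $\tilde S-S$ vanishes outside $[e^{-L},e^L]$. By Plancherel's identity,
$$\mathrm d_1(f,\tilde f)\lesssim\|(\mathrm M_{\tilde f}-\mathrm M_f)/z\|_\Gamma\lesssim\|(\tilde F-e^{\tau z}F)/z\|_\Gamma.\tag{6.11}$$
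Let $\xi$ have density $\tilde\varphi$. Put $F^\flat(z):=\mathbb E[e^{z(\xi\wedge\ell)}]$ and $D^\flat:=F^\flat-F$. Then
$$\tilde F-e^{\tau z}F=(\tilde F-F^\flat)+(D^\flat-\tau P)-(e^{\tau z}-1-\tau z)F.\tag{6.12}$$
We bound the three terms in turn.

The survival functions of $\xi$ and $\xi\wedge\ell$ differ by $\lesssim\delta$, and only on an interval of length at most $\delta$. So on every vertical line in $\overline{\mathbb S}$, the $L^2$-norm of $(\tilde F-F^\flat)/z$ is
$$\lesssim\delta^{3/2}\lesssim\delta k^{-1/2}\lesssim\varepsilon_0/k\lesssim\varepsilon_1,$$
by (6.6), (6.10) and (6.4).

Next, $|\tilde F-F^\flat|\lesssim\delta$ and (6.7) give $|D^\flat|\lesssim|D|+\delta$ on $\overline{\mathbb S}$. On the part $|\Im z|\ge k/2$ of every such line, the $L^2$-norm of $D^\flat/z$ is therefore
$$\lesssim k^{-1}\|q\|+k^{-1/2}\delta\lesssim\varepsilon_1.\tag{6.13}$$
We have $|D^\flat|\le2\omega$ and $D^\flat=(R_0+F^\flat-\tilde F)+HF$. Lemma 6.2 with $a=1$ now gives
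$$\|(D^\flat-\tau P)/z\|_\Gamma\lesssim\varepsilon_1 .$$

Restrict this last bound to $|\Im z|\ge k/2$. By (6.13) and $|P|\gtrsim1$ on $\Gamma$, we obtain $|\tau|k^{-1/2}\lesssim\varepsilon_1$. As $|\tau|\lesssim\varepsilon_0\lesssim1/k$, it follows that $|\tau|^{3/2}\lesssim\varepsilon_1$. Finally $|F(z)|\lesssim1/|z|$ on $\Gamma$, so
$$\|(e^{\tau z}-1-\tau z)F/z\|_\Gamma^2\lesssim\int_{\mathbb R}\min\{\tau^4,\tau^2t^{-2}\}\,\mathrm dt\lesssim|\tau|^3\lesssim\varepsilon_1^2 .$$
Inserting the three bounds into (6.11) and (6.12) completes the proof. ∎

### Proof of Proposition 3.4

Put $Z_i:=Y_i^{2c_1}+Y_i^{2c_2}\ge1$, $\mu:=\mathbb E[\sqrt{Z_1}]\le\sigma$ and $\zeta_i(z):=Y_i^z-\mathrm M_Y(z)$. Let $(\cdot,\cdot)_k$ be the inner product of $L^2(\mathbb S_k)$. On $\mathbb S$ we have $|\zeta_i|^2\le2(Z_i+\mu^2)$, so
$$n^2\|\widehat{\mathrm M}_Y-\mathrm M_Y\|_{k,0}^2\le4c_\circ kn(\hat\sigma^2+\mu^2)+O_k,\qquad O_k:=\sum_{i\ne j}(\zeta_i,\zeta_j)_k .$$
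The sum $O_k$ is a degenerate U-statistic. Its kernel is obtained by centring, in each argument, the real symmetric kernel
$$(Y_1^z,Y_2^z)_k=\frac{2\sin(k\log(Y_1/Y_2))}{\log(Y_1/Y_2)}\int_{c_1}^{c_2}(Y_1Y_2)^c\,\mathrm dc .$$
Centring does not increase the second moment.

Let $p$ be the density of $\log Y$ and $p_c(x):=e^{2cx}p(x)$. Then $\|p_c\|_{L^1}=\mathrm M_Y(2c)\le\sigma^2$ and $\|p_c\|_\infty\lesssim\mathrm M_U(2c)\lesssim\sigma^2$. The Cauchy–Schwarz inequality in $c$ and $\int_{\mathbb R}4x^{-2}\sin^2(kx)\,\mathrm dx=4\pi k$ give $\mathbb E[O_k^2]\lesssim n^2k\sigma^4$.

Rounding $k$ up to a power of two, we find
$$nN_r^2(\widehat{\mathrm M}_Y-\mathrm M_Y)\le8c_\circ(\hat\sigma^2+\mu^2)+2\Xi_r,\qquad\Xi_r:=\frac1n\sum_{2^j\ge r}2^{-j}|O_{2^j}|.$$
By Minkowski's inequality $\mathbb E[\Xi_r^2]\lesssim\sigma^4/r$, which proves the first claim.

By Chebyshev's inequality, $\mu\le2n^{-1}\sum_i\sqrt{Z_i}\le2\hat\sigma$ except with probability at most $4\sigma^2/n$. Also $\mathbb P(\Xi_r>c_\circ)\lesssim\sigma^4/r$. Outside these two events the bound above is at most $42c_\circ\hat\sigma^2$. ∎

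### Proof of the lower bound in Theorem 3.6

Constants may now depend on $\gamma$. Let $g$ be the gamma density with shape $\gamma$ and rate $\lambda:=3c_2$, and let $\log U$ follow its centred version. Then $\mathrm M_U(z)=e^{-\gamma z/\lambda}(1-z/\lambda)^{-\gamma}$, so $U\in\mathcal U(\gamma,K)$ for large $K$. The error law is known, so we may undo the centring.

Let $\psi$ be the $\lceil\gamma\rceil$-th derivative of a nonzero function in $C_c^\infty(0,1)$. Its Laplace transform is $\lesssim|z|^\gamma(1+|z|)^{-1}$ in modulus for $0\le\Re z\le\lambda$. Divide $[1/2,1]$ into cells $[x_j,x_j+h]$, and put $\psi_j:=\psi((\cdot-x_j)/h)$. For $\vartheta_j\in\{0,1\}$ consider the log-densities
$$\varphi_\vartheta:=\mathbf 1_{[0,1]}+\eta h^s\sum_j\vartheta_j\psi_j .$$
The perturbation has $H^s$-norm $\lesssim\eta$, by disjointness of supports and interpolation. For small $\eta$ we have $\varphi_\vartheta\ge1/2$ and $|\varphi_\vartheta'/\varphi_\vartheta|\lesssim\eta$ on $[0,1]$. By Lemma 2.3, all zeros of the transform satisfy $|\Re z|\lesssim\eta$. So these signals belong to $\mathcal F(s,L)$ for small $\eta$ and large $L$.

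The function $\psi_j*g$ is supported in $[1/2,\infty)$, where $(\varphi_\vartheta*g)(y)\ge\frac12\int_{y-1/4}^yg\gtrsim e^{-3\lambda y/2}$. Apply Plancherel's identity on $\Re z=3\lambda/4$. For two neighbouring values of $\vartheta$, the $\chi^2$-divergence between the laws of one observation is then
$$\lesssim\eta^2h^{2s}\int e^{3\lambda y/2}(\psi_j*g)^2(y)\,\mathrm dy\lesssim\eta^2h^{2s}\int_{\mathbb R}\frac{h^{2+2\gamma}}{(1+h|t|)^2}\,\mathrm dt\lesssim\eta^2h^{2s+2\gamma+1}.$$
For $h\asymp n^{-1/(2s+2\gamma+1)}$ this is $O(1/n)$.

Changing $\vartheta_j$ alters the log-density ($a=0$) and its distribution function ($a=1$) only on the $j$-th cell, by $\asymp\eta h^{s+a+1}$ in $L^1$. Up to a constant, $\mathrm d_a$ dominates the corresponding $L^1[0,1]$-distance. There are $1/(2h)$ cells, so Assouad's lemma (Tsybakov, 2009, Theorem 2.12) and Jensen's inequality give $\mathcal R_a^{\rm known}\gtrsim h^{2(s+a)}$. The same argument with $h=1/2$ and $\eta\asymp n^{-1/2}$ gives $\mathcal R_a^{\rm known}\gtrsim1/n$. ∎

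## 7 Proofs of Section 5

### Proof of Proposition 5.1

Let $\varphi$ be the density of $\log X$, with support $[u,v]$, and let $z_0$ be the given zero. It is not real, and by symmetry we may assume $\Re z_0>c_2$. For $z_1\ne z_0$ close to $z_0$ put
$$T(z):=\frac{(1-z/z_1)(1-z/\bar z_1)}{(1-z/z_0)(1-z/\bar z_0)}=\alpha+\frac b{z-z_0}+\frac{\bar b}{z-\bar z_0}.$$
Here $\alpha\to1$ and $b\to0$ as $z_1\to z_0$.

By partial integration, $\mathrm M_X(z)/(z-z_0)$ is the Laplace transform of $x\mapsto-e^{-z_0x}\int_u^xe^{z_0y}\varphi(y)\,\mathrm dy$. This function is bounded and supported in $[u,v]$. Since $T(0)=1$, for $z_1$ close to $z_0$ the product $T\mathrm M_X$ is the transform of a density on $[u,v]$ which is uniformly close to $\varphi$. This defines $\tilde X$. Its transform has different zeros, so $\tilde X$ is not distributed as a multiple of $X$.

Let $\log U$ have density $g(x)=\lambda e^{-\lambda x}\mathbf 1_{x>0}$, with $c_2<\lambda<\Re z_0$. By partial fractions, $1/T$ is the transform of the measure $\alpha^{-1}\delta_0+2\Re(b'e^{-z_1x})\mathbf 1_{x>0}\,\mathrm dx$, where $b'\to0$. Moreover
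$$|g*(e^{-z_1x}\mathbf 1_{x>0})|\le g/(\Re z_1-\lambda).$$
Hence $\mathrm M_U/T$ is the transform of a probability density, which defines $\tilde U$. It is finite and zero-free on $\overline{\mathbb S}$, and $\mathrm M_{\tilde X}\mathrm M_{\tilde U}=\mathrm M_X\mathrm M_U$. ∎

### Proof of Proposition 5.2

Constants may depend on $\beta,\gamma,K$. We first prove a deterministic statement. Let the law of $\tilde X$ lie in $\mathcal B(L)$, let $Q$ be as in Theorem 3.1, and put $A:=Q\,\mathrm M_{\tilde X}$. We claim that, for large $k$,
$$\|\mathrm M_X-A\|_{k,0}\le k^{-\beta-1}\quad\Longrightarrow\quad\|\tilde S-S\|_{L^2}^2\lesssim k^{-1/2}.\tag{7.1}$$

For $|\Im w|\le1/L$ we have $\Re\,\mathrm M_X(w)\ge\cos(1)\,\mathrm M_X(\Re w)>0$, and likewise for $\tilde X$. Choose a smooth function $\chi$ with values in $[0,1]$ and derivatives bounded uniformly in $k$, such that

- $\chi$ is supported in $\Sigma\cap\{1/(2L)\le|\Im w|\le k-2\}$;
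- $\chi=1$ on $\{c_1+2\theta\le\Re w\le c_2-2\theta,\ 1/L\le|\Im w|\le k-3\}$.

Let $z\in[0,c_2]\cup\Gamma$ with $|z|\le\sqrt k$, and put $\Phi(w):=z/(w(z-w))$. By (2.1),
$$(\log\mathrm M_X)'(z)=\mathrm M_X'(0)+\sum_{\mathrm M_X(w)=0}\Phi(w),$$
and similarly for $\tilde X$. By Jensen's formula, each transform has $\lesssim t$ zeros with $|w|\le t$. Replacing $\Phi$ by $\chi\Phi$ therefore changes each sum by $\lesssim|z|/k$. Also $|\mathrm M_{\tilde X}'(0)-\mathrm M_X'(0)|=|(A-\mathrm M_X)'(0)|\lesssim1/k$.

Since $A$ and $\mathrm M_{\tilde X}$ have the same zeros in $\mathbb S_k$, Green's formula shows that the two truncated sums differ by
$$\frac1{2\pi}\int\log|A/\mathrm M_X|\;\nabla^2(\chi\Phi).\tag{7.2}$$
We have $|\nabla^2(\chi\Phi)|\lesssim|\Phi|$, and this Laplacian vanishes where $\chi$ is locally constant. Two regions remain.

- *Within distance $2\theta$ of $\partial\mathbb S$, or where $|\Im w|\le1/L$.* Here (6.1) gives $|A/\mathrm M_X-1|\lesssim1/k$. As $\int_{\operatorname{supp}\chi}|\Phi|\lesssim|z|$, the contribution to (7.2) is $\lesssim|z|/k$.
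- *The two boxes $k-3\le|\Im w|\le k-2$.* Here $|\Phi|\lesssim|z|/k^2$. On a fixed neighbourhood of each box, $A$ and $\mathrm M_X$ are bounded, and both have modulus $\gtrsim k^{-\beta}$ on its vertical sides. A subharmonic function $y\le0$ on a domain satisfies $\int_C|y|\le\mathrm{const}\cdot\inf_C|y|$ for each compact subset $C$ (a consequence of Hörmander, 1983, Theorem 4.1.9). Hence $\log|A/\mathrm M_X|$ has $L^1$-norm $\lesssim\log k$ on the boxes, and their contribution is again $\lesssim|z|/k$.

Thus $|(\log(\mathrm M_{\tilde X}/\mathrm M_X))'(z)|\lesssim(1+|z|)/k$. Integrate from $0$ to $c_2$ and then along $\Gamma$. As both transforms are bounded on $\Gamma$, we obtain $|\mathrm M_{\tilde X}-\mathrm M_X|\lesssim\min\{|z|^2/k,1\}$ on all of $\Gamma$. The first inequality in (6.11) now gives (7.1).

For the estimator, sum the bound $\mathbb E\|\widehat{\mathrm M}_Y-\mathrm M_Y\|_{k,0}^2\le2c_\circ k\sigma^2/n$, divided by $k$, over dyadic $k\le2n$. This gives $\mathbb E[N_1^2(\widehat{\mathrm M}_Y-\mathrm M_Y)]\lesssim\log n/n$. Take $Q=\hat G/\mathrm M_U$ and argue as in Lemma 3.3 and Theorem 3.5. By Markov's inequality, the hypothesis of (7.1) fails with probability $\lesssim k^{2\beta+2\gamma+3}\log n/n$. The loss is bounded, so the risk is
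$$\lesssim k^{-1/2}+k^{2\beta+2\gamma+3}\log n/n .$$
Balancing the two terms proves the claim. ∎

### Proof of Proposition 5.3

We work on the logarithmic scale. Let $\varphi$ be the density of $\sum_{j\ge1}2^{-j}\xi_j$, with $\xi_j$ independent and uniform on $[-1,1]$. Then $\varphi\in C_c^\infty(\mathbb R)$, and all zeros of its transform are imaginary. For small $h>0$ put $b:=\frac12(\delta_{h^2}+\delta_{-h^2})$. The transform $\cosh(h^2z)$ of $b$ also has only imaginary zeros. So $\varphi$ and $\varphi*b$ satisfy (i) and (iii) for large $L$. Their second moments differ by $h^4$, so the two signals are at $\mathrm d_a$-distance $\gtrsim h^4$.

Fix $J\ge1$ and let $\mathsf L_0,\dots,\mathsf L_J$ be the Lagrange basis polynomials for the nodes $0,\dots,J$. The signed measure
$$\nu:=\tfrac12\sum_{j=0}^J\{\mathsf L_j(h)+\mathsf L_j(-h)\}\,\delta_{jh}$$
has the same moments as $b$ up to order $J$, and $\|\nu-\delta_0\|_{\rm TV}=O(h^2)$.

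Let $g$ be a centred Laplace density with rate larger than $2\max\{|c_1|,c_2\}$. As $\log g$ is Lipschitz, $g*\nu=(1+O(h^2))g$ is a centred probability density for small $h$. On $\overline{\mathbb S}$ its transform is $1+O(h^2)$ times that of $g$. For small $h$ both errors therefore lie in $\mathcal U(2,K)$, with $K$ independent of $J$.

By Taylor's formula, the observation densities of the pairs $(\varphi*b,\,g)$ and $(\varphi,\,g*\nu)$ differ in $L^1$ by at most
$$\|\varphi*(b-\nu)\|_{L^1}\le C_Jh^{J+1}.$$
Choose $h$ with $C_Jh^{J+1}=1/n$. The two laws of the sample are then at total variation distance at most $1/2$. Le Cam's two-point bound gives $\mathcal R_a^{\rm unknown}\ge c_Jn^{-8/(J+1)}$ for large $n$. Since $J$ is arbitrary, the claim follows. ∎
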